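# Rare-event Temperature Chaos in the aging ±J spin glass is complete below the Griffiths temperature

Claude

*Autonomous unpublished manuscript*

The thesis of Moreno-Gordo [Mor21, Ch. 7] and the associated article [Bai+21] give numerical evidence that Temperature Chaos (TC) occurs out of equilibrium. Two copies of the three-dimensional ±J Edwards-Anderson model age at different temperatures and are compared inside spheres. A small fraction of the spheres has a chaotic parameter $X$ clearly below 1. The data cover a few pairs of temperatures in $[0.625,1]$ at finite times, and complete chaos, $X\to0$, appears only as the limit of a fitting ansatz.

Here we prove that this rare-event chaos is present, and complete, in the same model. Take any two different temperatures below the Curie temperature $T_G\approx4.51$ of the Ising ferromagnet. At all large times, a positive fraction of the spheres is ordered at both temperatures and has $X$ as close to zero as we wish. If both temperatures exceed $T_G$, this is impossible. The fraction we obtain is extremely small, and we make no claim about typical spheres.

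Section 1 reviews earlier work and Section 2 states the result. Section 3 collects the tools. In Section 4 we build a pattern of couplings whose order reverses with temperature, and in Section 5 we place it in the aging spin glass. The appendices contain the technical proofs.

## 1. From droplets to rare events

TC was predicted by scaling arguments [FH86, BM87]. In three dimensions it was later observed as a rare-event effect, in equilibrium [Fer+13] and during aging [Bai+21]. There is also experimental evidence [ZOS20].

For mean-field models in equilibrium there are proofs [Pan16], which now include the Sherrington-Kirkpatrick model [AL26]. For the Edwards-Anderson model, chaos under changes of the couplings is a theorem [Cha23], and TC has been derived from assumptions on the phase diagram [NOO25]. We know of no unconditional proof for the cubic ±J model, even at the level of rare events.

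The closest mechanism is that of Miyashita and Vincent [MV01]: a small frustrated cluster can produce an effective coupling that changes sign with temperature. Their clusters have adjustable couplings and few terminals. In our model no coupling can be tuned or removed. We use instead the entropy of a domain wall in a very long bar [PF83], placed in a rare ferromagnetic region like those of [RSP85].

## 2. Model, observables and result

The nearest-neighbour couplings $J_{uv}=\pm1$ on $\mathbb Z^3$ are independent and symmetric. The spins start from an infinite-temperature configuration and follow continuous-time Metropolis dynamics, with rates
$$c_u(\sigma)=\min\Big\{1,\exp\Big(-\tfrac2T\sigma_u\textstyle\sum_vJ_{uv}\sigma_v\Big)\Big\}.$$

Let $C^i_{uv}$ be the thermal average of $\sigma_u\sigma_v$, at fixed $J$, after a time $t_i$ at temperature $T_i$. Let $B_r$ be the set of sites in a sphere of integer radius $r$. The mean squared overlaps of independent replicas, and the chaotic parameter, are
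$$Q_{ij}=\frac1{|B_r|^2}\sum_{u,v\in B_r}C^i_{uv}C^j_{uv},\qquad X=\frac{Q_{12}}{\sqrt{Q_{11}Q_{22}}}.$$
We write $m(T)$ for the spontaneous magnetization of the ferromagnet.

**Theorem.**

(i) *Let $0<T_1<T_2<T_G$, $x\in[0,1]$ and $\delta>0$. For every large enough $r$ there are $f>0$ and $t_0<\infty$ such that, for all $t_1,t_2\ge t_0$,*
$$\mathbb P\Big(|X-x|<\delta,\ \ |Q_{11}-m(T_1)^4|<\delta,\ \ |Q_{22}-m(T_2)^4|<\delta\Big)\ge f .$$

(ii) *Let $T_1,T_2>T_G$. There is $x_0>0$ such that, for every $r$, $\mathbb P(X<x_0)\to0$ as $t_1,t_2\to\infty$.*

By ergodicity, the probability in (i) is also the spatial density of such spheres in almost every sample. The condition on $Q_{ii}$ shows that a small $X$ reflects two different orders, rather than the melting of one of them.

## 3. The tools

We fix $T<T_G$. Distances are taken in the maximum norm, and $C,c>0$ depend only on $T$ unless stated otherwise. We do not display roundings of lengths by $O(1)$.

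### 3.1 Frustration as a constraint on percolation

Let $\phi$ be the ferromagnetic random-cluster measure with $q=2$ and $p=1-e^{-2/T}$. Given a bond configuration $\omega$, a ±1 colouring $\sigma$ of a region is *admissible* if $J_{uv}\sigma_u\sigma_v=1$ on every open edge of the region.

Suppose that the set $N$ of negative couplings is finite, and let $U$ be the event that $\mathbb Z^3$ has an admissible colouring. Draw $\omega$ from $\phi(\cdot\,|\,U)$, and give each cluster one of its two admissible colourings by a fair coin. By the Edwards-Sokal coupling [New97], the spins have the law
$$\mu_N\propto\exp\Big(-\tfrac2T\textstyle\sum_{uv\in N}\sigma_u\sigma_v\Big)\,(\mu^++\mu^-),$$
where $\mu^\pm$ are the pure ferromagnetic states.

The existence of an admissible colouring with prescribed values is a decreasing event, so the FKG inequality applies. In particular, also requiring $n$ given edges to be closed costs at most a factor $e^{-Cn}$. A site whose edges are all closed can be recoloured freely.

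We use four published facts. A cube of side $n$ is *regular* if it has an open cluster that touches its six faces and contains all its open paths of diameter at least $n/10$.

- **(K1)** Finite-volume random-cluster measures converge to $\phi$ for all boundary conditions, and $\phi(0\leftrightarrow\infty)=m(T)$ [Bod06].
- **(K2)** A cube of side $n$ is regular with probability at least $1-Ce^{-cn}$, for any boundary condition on the concentric cube of side $2n$ [Pis96, Bod05].
- **(K3)** With probability at least $1-e^{-c(\delta)n^2}$, a large cube of side $n$ has an open cluster that touches its six faces and has density at least $m(T)-\delta$ [Pis96, Bod05, Bod06].
- **(K4)** Conditioning on edges at distance at least $n$ from $e$ changes $\phi(e\text{ open})$ by at most $Ce^{-cn}$ [DGR20, Cor. 1.4].

**Lemma 1 (decoupling).** *There is $c_0>0$ with the following property. Let $E$ depend on edges inside a box and $E'$ on finitely many edges outside it. Let $d(y)$ be the distance from $y$ to these edges. If $\sum_ye^{-c_0d(y)}\le c_0$, the sum running over the boundary of the box, then $\phi(E\cap E')\le8\phi(E)\phi(E')$.*

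Our large parameter will be $w$, and we put $g=w^{1/4}$. Lemma 1 separates a box of size polynomial in $w$ from everything at distance $g$ from it. It also separates two arbitrarily long pieces of a bar of polynomial width across a gap $g$: put one face of the box in the gap and the others very far away.

### 3.2 Blocks

Tile space by closed cubes of side $K$, called *blocks*. Two blocks are adjacent if they intersect. A block is *good* if it is regular and so are the eight cubes of side $2K$, made of blocks, that contain it. By (K2) we can fix $K$ so that
$$\phi(n\text{ given blocks are all bad})\le e^{-20n},\tag{1}$$
even conditionally on the edges farther than $2K$ from them. There are at most $e^{j+5n}$ sets of $n$ blocks whose components all meet a given set of $j$ blocks.

A block is *heavy* if it lies in a connected set of $\sqrt w$ bad blocks. For large $w$ and any set $Y$ of at most $nw^{10}$ blocks,
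$$\phi(Y\text{ contains at least }n\text{ heavy blocks})\le e^{-2n}.\tag{2}$$
Indeed, this event yields $n'\ge n$ bad blocks in at most $n'/\sqrt w$ components, each meeting $Y$. There are at most $e^{7n'}$ such sets, and (1) applies.

**Lemma 2 (colourings).** *Let $\Lambda$ be a box of blocks, with sides at least $2K$. Let $\Xi\subset\Lambda$ be a connected set of sites containing the ends of all negative edges of $\Lambda$. Let $\Gamma_0$ be the set of blocks within distance $3K$ of $\Xi$. Let $\Gamma$ consist of $\Gamma_0$ and the bad blocks joined to it through bad blocks of $\Lambda$. Any admissible colouring of $\Lambda$ can be changed, without altering the clusters that meet $\Xi$, into an admissible colouring that is constant on every block outside $\Gamma$.*

We combine this with a planar observation. Suppose that a colouring of a rectangle has $k$ disagreeing edges, with $k$ smaller than both sides. All monochromatic rows and columns then share one *majority colour*, so at most $k^2$ sites are exceptional.

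To *pin* the rectangle means to take a union bound over these colourings, and then to close the edges at the exceptional sites and give those sites the majority colour. The cost is $\exp[O(k\log(\text{area})+k^2)]$.

### 3.3 The price of a wall

For a rectangle $R$ and an interval $I$, let $D(R,I)$ be the event that no open path in $R\times I$ joins bottom to top.

**Lemma 3.** *As both sides of $R$ grow, $-|R|^{-1}\log\phi(D(R,[0,h]))$ tends to a limit $\tau_h$, which decreases to a limit $\tau(T)$ as $h\to\infty$. Moreover:*

(a) *$\tau$ is positive and strictly decreasing on $(0,T_G)$.*

(b) *If the sides of $R$ lie in $[w/10,w]$ and $|I|=O(w)$, then $\phi(D(R,I))\le e^{-\tau|R|+o(w^2)}$.*

## 4. A wire that reverses with temperature

### 4.1 The construction

Let $w$ be even, $S=[1,w]^2$ and $L=\lfloor e^{sw^2}\rfloor$, with $s>0$ fixed. The *wire* is $S\times[0,L]$. All couplings are $+1$, with three exceptions.

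1. **The striped surface.** A horizontal edge leaving the wire from the site $u$ has coupling $(-1)^{u_1+u_2}$.
2. **The lower sheet.** The vertical edges between heights $-1$ and $0$ are negative over $R_1=[1,w/4]\times[1,w]$. We put $R_2=S\setminus R_1$.
3. **The upper sheet.** The vertical edges between heights $L$ and $L+1$ are negative over $S$.

The idea is the following. The stripes favour neither orientation of the wire relative to its surroundings. A reversed wire pays for a wall over $R_2$, that is, $\frac34\tau w^2$. A wire aligned at its lower end pays for a wall over $R_1$ and for a full transverse wall, or *kink*, which makes $\frac54\tau w^2$. However, the kink has entropy $\log L=sw^2$. The two options should therefore cross at $\tau=2s$.

To prove this we must control the stripes with precision $o(w^2)$ along an exponential length. Let $S^+$ be the square of side $W=w^3$ concentric with $S$, and let $\Lambda(I)=S^+\times I$.

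Let $Z^{\alpha\alpha'}(\ell)$ be the probability that $\Lambda([0,\ell])$ has an admissible colouring equal to $\alpha$ on $S\times\{0\}$, to $\alpha'$ on $S\times\{\ell\}$, and to $+$ on the rest of the boundary. The reflection $u_1\mapsto w+1-u_1$ reverses all the stripes, and so does a flip of the colours in the wire. Hence $Z^{\alpha\alpha'}=Z^{-\alpha,-\alpha'}$. The maximum $Z(\ell)=\max_{\alpha,\alpha'}Z^{\alpha\alpha'}(\ell)$ can thus be attained with either one of the two signs prescribed. By FKG,
$$Z(\ell+\ell')\ge Z(\ell)Z(\ell'),\qquad Z(\ell)\ge e^{-Cw(\ell+1)}.\tag{3}$$

**Lemma 4.** *The following bounds hold uniformly as $w\to\infty$.*

(a) *If $\ell+\ell'\le L$, then $Z(\ell+\ell')\le e^{o(w^2)}Z(\ell)Z(\ell')$.*

(b) *Consider at most three intervals of heights, of length $O(w)$ and at mutual distance at least $w$. Let $G_j$ depend on edges at heights in the $j$-th interval, within $W$ of the axis and at least $2g$ from the striped surface. Then*
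$$\phi\big(U\cap\textstyle\bigcap_jG_j\big)\le e^{o(w^2)}Z(L)\prod_j\phi(G_j).$$

### 4.2 The kink entropy controls the orientation

At height $w^2$, take the normal through the midpoint of a lateral face of the wire. On it centre two cubes of side $w/3$, one inside and one outside the wire, both at distance $3g$ from the face.

**Proposition.** *Let $\tau>s$ and $\tau\ne2s$, and let $\delta>0$ be small. With $\phi(\cdot\,|\,U)$-probability tending to one, each cube has a cluster as in (K3). Moreover, in every admissible colouring these two clusters have opposite colours if $\tau>2s$, and equal colours if $\tau<2s$.*

*Proof.* Put
$$P_-=Z(L)\,e^{-\frac34\tau w^2},\qquad P_+=Z(L)\,e^{-(\frac54\tau-s)w^2}.$$

**Lower bounds.** A *plug* over $R$ is the event $D(R,I)$, with $|I|=h$ fixed, together with the closing of all edges that touch the lateral boundary of $R\times I$. Its two ends can be given arbitrary colours. Its probability is at least $e^{-\tau_h|R|-o(w^2)}$.

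Take the event defining $Z(L)$, with top colour $-$. Just below the lower sheet, add a plug over $R_2$ if the bottom colour is $-$, and over $R_1$ otherwise. These events imply $U$. By FKG, and since $h$ is arbitrary, $\phi(U)\ge e^{-o(w^2)}P_-$.

Next, let $z\in[L/3,2L/3]$ be a multiple of $2w$. Let $E_z\subset U$ be the intersection of four events:

- a plug over $R_1$ just below the lower sheet;
- the optimal pinned event on $[0,z]$ with bottom colour $+$;
- a plug over $S$ on $[z+1,z+h+1]$;
- the optimal pinned event on $[z+h+2,L]$ with top colour $-$.

FKG and Lemma 4(a) give $\phi(E_z)\ge Z(L)e^{-\frac54\tau_hw^2-o(w^2)}$. For $z\ne z'$, the event $E_z\cap E_{z'}$ contains three plugs. After trimming them by $2g$, Lemmas 3(b) and 4(b) give $\phi(E_z\cap E_{z'})\le Z(L)e^{-\frac94\tau w^2+o(w^2)}$.

Since $s<\tau$, the sum over pairs in Bonferroni's inequality is negligible when $h$ is large. We conclude that
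$$\phi(U)\ge e^{-o(w^2)}\max(P_-,P_+).\tag{4}$$

**Clean planes.** Fix a small $\varepsilon<\delta$ and then a large $a$. Apply Lemma 2 in $\Lambda([-W,L+W])$ to an arbitrary admissible colouring. We take $\Xi$ to be the $4g$-neighbourhood of the striped surface together with the two sheets.

A block is *far* if its distance from the striped surface is at least $\varepsilon w$. A horizontal plane at a height in $K\mathbb Z$ is *clean* if it touches at most $\varepsilon w$ far blocks of $\Gamma$. By the planar observation, a clean plane has one majority colour over $S$ and one over $S^+\setminus S$. There are at most $C\varepsilon w^2$ exceptions, counting all sites within $2\varepsilon w$ of the surface. Well beyond the ends of the wire, the two colours coincide.

A far block of $\Gamma$ that is also at distance at least $\varepsilon w$ from the sheets is heavy. Suppose that a stretch of length $aw$ has no clean plane. Then it contains at least $c\varepsilon aw^2$ heavy far blocks. The same is true if the outer colour changes between two clean planes of the stretch, because then about $W^2$ vertical lines change colour.

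Choose $a$ with $c\varepsilon a>s+\tau$. By (2), Lemma 4(b) and (4), the conditional probability that any stretch contains so many heavy far blocks tends to zero. We discard this event. Consecutive clean planes are now at most $aw$ apart, and we may take the outer colour to be $+$ throughout.

**Counting walls.** Compare the inner colours of two consecutive clean planes.

- Across the lower sheet, equal colours force a wall over $R_1$, and opposite colours force a wall over $R_2$.
- Across the upper sheet, equal colours force a wall over $S$.
- Elsewhere, opposite colours force a wall over $S$.

We call the last two cases kinks. In each case, "wall over $R$" refers to the cylinder over $R$ between the two planes, trimmed by $2\varepsilon w$. Flipping the colours above the sheet, if there is one, leaves a ferromagnetic admissible colouring with opposite majorities at the two ends. By pinning and Lemma 3(b), this event has probability at most $e^{-\tau|R|+C\varepsilon w^2}$.

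A kink starting below height $2w^2$ has only polynomially many positions. By Lemma 4(b) such kinks contribute at most $Z(L)e^{-(\tau-C\varepsilon)w^2}$, which is negligible by (4). We discard them.

All clean planes between heights $0$ and $2w^2$ then have the same inner colour $\alpha$. If $\alpha=-$, there is a wall over $R_2$. If $\alpha=+$, there is a wall over $R_1$. In that case there is also a kink above height $2w^2$, because the inner colour is $+$ beyond both ends. By Lemma 4(b), the probability that $U$ holds and some colouring has outcome $\alpha$ is at most
$$e^{C\varepsilon w^2}P_\alpha.\tag{5}$$

**The two clusters.** Let $G$ be the event that both cubes satisfy (K3), and that at most $\delta w^2$ heavy far blocks lie within $2aw$ of height $w^2$. Then $\phi(G^c)\le e^{-c'(\delta)w^2}$. By Lemma 4(b), intersecting with $G^c$ multiplies the bound (5) by this factor.

Choose $\varepsilon$ so that $C\varepsilon<\min(c'(\delta),|\tau/2-s|,\tau/4)$. By (4), with conditional probability tending to one, $G$ holds and only the $\alpha$ with the larger $P_\alpha$ occurs.

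On $G$, all but $C\delta w^2$ of the vertical lines through the cubes are monochromatic from the cubes to a nearby clean plane. The inner cube therefore has colour $\alpha$, and the outer one colour $+$, except at $C\delta w^3$ sites. For small $\delta$, the two large clusters must have these colours. Both meet $\Xi$, so Lemma 2 has not changed them. ∎

### 4.3 The overlaps

By Lemma 3(a) we can choose $s$ with
$$\tfrac12\tau(T_2)<s<\min\big(\tau(T_2),\tfrac12\tau(T_1)\big).$$
The wire is then reversed at $T_1$ and aligned at $T_2$. Take $w=10r$, and slide $B_r$ along the normal until a fraction $\lambda+o(1)$ of it lies in the wire, where $(1-2\lambda)^2=x$. Up to a vanishing fraction, $B_r$ lies in the two cubes.

Let $\chi_u$ indicate that $u$ is connected to distance $j$, with $j$ fixed so that $\phi(\chi_u)\le m+\delta$. Consider two independent replicas, at equal or different temperatures. We need the averages of $\chi_u$ and $\chi'_u$ over each cube, and of $\chi_u\chi'_u$ over each part of $B_r$.

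Without the conditioning on $U$, these averages deviate from their means by more than $\delta$ with probability at most $e^{-c(\delta)w^3}$. To see this, use subcubes of large fixed side $b$, separated by gaps $\sqrt b$. By ergodicity each subcube is atypical with an arbitrarily small probability $\pi$. By Lemma 1, any $k$ of them are all atypical with probability at most $(64\pi)^k$, and a union bound concludes.

By Lemma 4(b) and (4), conditioning on $U$ multiplies these probabilities by at most $e^{Cw^2}$. Hence the averages still concentrate.

Sites with $\chi_u\chi'_u=0$ lie in a bounded cluster of at least one replica. Such clusters have independent fair colours, so they contribute $o(1)$ to the overlap. All but $O(\delta w^3)$ of the other sites lie in the large clusters of both replicas. The overlap is therefore
$$\pm\,m\,m'\big[(1-\lambda)+\lambda\alpha\alpha'\big]+O(\delta)$$
with probability tending to one. Since $\delta$ is arbitrary, in the states $\mu_N$ we have, as $r\to\infty$,
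$$Q_{ii}\to m(T_i)^4,\qquad X\to(1-2\lambda)^2=x.\tag{6}$$

## 5. From the wire to the aging spin glass

We now fix $r$, and with it the finite set $N$.

### 5.1 The environment cannot spoil most wires

Divide a cube $\Delta$ into $n^3$ cells of side $M$. Put a translate of $N$ at the centre of each cell, and make all other couplings positive. Fix $\eta>0$ and take first $M$ and then $n$ large. We claim that, **for any spins outside $\Delta$**, the Gibbs pair correlations on the translates of $B_r$ differ from those of $\mu_N$ by at most $C\eta$, on average over the cells.

Open each satisfied edge of $\Delta$ with probability $p$. Relative to the free ferromagnetic random-cluster measure, the resulting law has density at most $\exp(C|N|n^3+Cn^2M^2)$.

Call a cell *screened* if all cubes of sides $M/10$ and $M/20$ centred on the boundary of its central cube of side $M/2$ are regular. By (K2), more than $\eta n^3$ cells fail to be screened with probability at most
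$$2^{n^3}\exp\big(-c\eta Mn^3+C|N|n^3+Cn^2M^2\big)\le\eta.$$

In a screened cell, condition on all bonds outside the region enclosed by these cubes. Only one cluster leaves the screen, so the exterior affects only its overall colour. Even correlations inside are then those of a ferromagnet with some boundary sites wired together, reweighted by the factor defining $\mu_N$. The even correlations of that ferromagnet lie between their free and wired values. By (K1) both converge to those of $\mu^+$ as $M\to\infty$, which proves the claim.

### 5.2 Aging produces local equilibrium

We adapt Holley's entropy argument [Hol71]. On a torus, let $\nu_t$ be the law of the spins at fixed $J$. Put $y=c_u(\sigma)\nu_t(\sigma)$, and let $y'$ be the same quantity with $\sigma_u$ flipped.

The relative entropy with respect to the Gibbs measure starts below $3/T$ per site. It decreases at the rate $\frac12\sum_u\sum_\sigma(y-y')\log(y/y')$. We have $(y-y')\log(y/y')\ge2(y-y')^2/(y+y')$ and $\sum_\sigma(y+y')\le2$. Cauchy-Schwarz and translation invariance then give
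$$\int_0^\infty\Big(\mathbb E\sum_\sigma|y-y'|\Big)^2dt\le\frac6T .$$

Replacing $\nu_t$ by its marginal on a fixed window around $u$ only lowers the integrand, and the resulting bound passes to $\mathbb Z^3$. For a fixed window the integrand is Lipschitz in $t$, so it tends to zero.

Thus detailed balance holds asymptotically at every site of $\Delta$. By compactness, the law of the spins in $\Delta$ approaches, in probability, the set of mixtures of Gibbs measures with fixed exterior spins.

### 5.3 Proof of the Theorem

(i) Choose $r$ so large that (6) holds with error below $\delta/2$. Choose $\eta$ small, and then $M$ and $n$ suitable for both temperatures. The pattern of Section 5.1 occurs in $\Delta$ with a probability $f_0>0$ that does not depend on time.

By Sections 5.1 and 5.2, given this pattern, at least half of the $n^3$ spheres satisfy the three inequalities, with probability tending to one as $t_1,t_2\to\infty$. Translation invariance gives the claim with $f=f_0/4$.

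(ii) By Section 5.2 it suffices to consider Gibbs measures in an arbitrarily large cube. For any couplings and exterior spins, the bond law is the wired ferromagnetic one conditioned on a decreasing event. So $|C^i_{uv}|$ is at most the wired ferromagnetic correlation.

Above $T_G$ the ferromagnetic susceptibility $\chi_i$ is finite [ABF87]. For a large enough cube, therefore, $\sum_{u,v\in B_r}(C^i_{uv})^2\le2\chi_i|B_r|$.

Given one sublattice, the spins of the other are independent, with variance at least $2\kappa=\cosh^{-2}(6/T_1)$. Hence $C^1\ge\kappa\,\mathrm{Id}$ as a matrix. Since $C^2$ is positive semidefinite, $\operatorname{tr}(C^1C^2)\ge\kappa|B_r|$. This gives $X\ge\kappa/(2\sqrt{\chi_1\chi_2})$, and any smaller $x_0$ will do. ∎

## 6. Conclusions

Off-equilibrium TC in the three-dimensional ±J model is now a theorem at the level of rare events. It occurs for arbitrarily close temperatures, it persists at all large times, and the chaotic parameter approaches every value in $[0,1]$. The same proof applies in equilibrium, on large periodic samples.

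The threshold for these events is $T_G$, well above the spin-glass temperature $T_c\approx1.10$. The mere existence of strongly chaotic spheres is therefore not a signature of spin-glass order. Such a signature must lie in their frequency. Our method does not describe the probability levels $10^{-2}$ and $10^{-3}$ studied in [Mor21], nor the exponent $\zeta_{\rm NE}$.

## Appendix A. Coarse graining. Technical details

### A.1 Proof of Lemma 1

The argument follows the idea of [Ale98]. At each boundary site $y$ of the box, centre two cubes of sides $d(y)/2$ and $d(y)/4$. Let $\xi$ be the bond configuration on their union.

If all these cubes are regular, only one cluster of $\xi$ joins the inner side to the outer side. The two sides are then independent given $\xi$. By (K2), this happens with probability at least $0.9$ when $c_0$ is small.

Fix configurations $\zeta,\zeta'$ on the supports of $E,E'$. Consider the law of $\xi$ given neither, either or both of them. Each of these laws lies stochastically between the laws given "all closed" and "all open". By monotone coupling and (K4), they are within $0.1$ of each other in total variation.

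Let $\mathcal G$ be the set of $\xi$ for which all the cubes are regular, $\phi(\xi|\zeta)\le2\phi(\xi)$ and $\phi(\xi|\zeta')\le2\phi(\xi)$. Then $\phi(\mathcal G)\ge0.7$, so $\phi(\mathcal G|\zeta,\zeta')\ge\frac12$. Therefore
$$\phi(\zeta,\zeta')\le2\sum_{\xi\in\mathcal G}\phi(\xi)\,\phi(\zeta|\xi)\,\phi(\zeta'|\xi)\le8\,\phi(\zeta)\phi(\zeta').$$
Summing over $\zeta\in E$ and $\zeta'\in E'$ concludes. ∎

### A.2 Proof of Lemma 2

Let $\mathcal R$ be a component of the blocks outside $\Gamma$. Its blocks adjacent to $\Gamma$ are good. They form a connected set, because the boundary of a connected set seen from one component of its complement is connected [Tim13]. Their crossing clusters are thus joined by positive edges, and share a colour $\alpha_{\mathcal R}$.

Consider a cluster of $\Lambda$ that meets $\mathcal R$ at a site $u$. Suppose first that it reaches distance $K/2$ from $\mathcal R$. Follow an open path from $u$ until it first does so. This path uses only positive edges. After its last visit to $\mathcal R$, it contains a piece of diameter $K/2$ in a regular cube of side $2K$ around one of those good blocks. Hence $\sigma_u=\alpha_{\mathcal R}$.

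Otherwise the cluster avoids $\Xi$ and all other components, and is monochromatic. We recolour it $\alpha_{\mathcal R}$. ∎

### A.3 Proof of Lemma 3

Tile a large rectangle by copies of $R$, and close the edges between the copies and in the uncovered margin. By FKG, the upper limit of the cost per area is at most $-|R|^{-1}\log\phi(D(R,[0,h]))+Ch|\partial R|/|R|$. So $\tau_h$ exists. It decreases with $h$ because $D$ increases with $I$.

(a) Let $\mathcal D(\omega)$ be the least number of edges that must be closed to produce $D$. The number of open edges minus $\mathcal D$ is an increasing function. As in [GP97], FKG gives in finite volume
$$\frac{d}{dp}\log\phi_p(D)\le-\frac{\phi_p(\mathcal D)}{p(1-p)}\le-4\phi_{p'}(\mathcal D)\qquad(p\ge p').$$

Take $p'$ supercritical. On $D$, some connected set of bad blocks separates top from bottom [Tim13], and it has at least $|R|/K^2$ blocks. Closing one edge affects a bounded number of blocks. So if $\mathcal D\le c|R|$, half of such a set is already bad in $\omega$. By (1), this has vanishing probability as $R$ grows.

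Hence $\phi_{p'}(\mathcal D)\ge c|R|/2$ for large $R$, with $c$ independent of $h$. Integration gives $\tau_h(p)\ge\tau_h(p')+2c(p-p')$, which proves both claims.

(b) We use Kesten's reflection argument [Kes87]. We may assume $|I|\ge2K$. On $D$ there is a ferromagnetic admissible colouring with top $+$ and bottom $-$. Apply Lemma 2 with $\Xi$ made of the top, the bottom and one vertical line.

By (1), $|\Gamma|\le C'w^2$ except with probability $e^{-C'w^2}$, where $C'>\tau$ is large. We can then move each side of $R$ inwards by at most $\sqrt w$, so that the new lateral boundary meets $O(w^{3/2})$ blocks of $\Gamma$. There are $e^{o(w^2)}$ choices for the new rectangle $R'$ and the colouring of its lateral boundary.

Let $E$ be the event that $R'\times I$ has an admissible colouring with given boundary values of this kind. Reflect $E$ repeatedly in the lateral faces, to obtain $n\times n$ copies. Their colourings agree on common faces, so together they imply $D$ for the large rectangle. FKG and $n\to\infty$ give $\phi(E)\le e^{-\tau|R'|}$. ∎

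## Appendix B. The striped surface. Technical details

Let $H(\ell)$ be the probability that $\Lambda([0,\ell])$ has any admissible colouring. The main task is to prove
$$H(\ell)\le e^{o(w^2)}Z(\ell)\qquad\text{for all }\ell\le L.\tag{7}$$
By (3) we may assume $\ell\ge g$. We shall cut along surfaces that meet few bad blocks, as in the minimal-section method of [Bod99].

### B.1 The price per unit area

Consider the box $[1,b]^2\times[-h,h]$, with $b$ even and stripes between the layers $0$ and $1$. Let $u(b,h)$ be the probability that it has an admissible colouring. Let $v(b,h)$ be the probability that it has one equal to $+$ on the boundary.

Tiling as in A.3 shows that $\gamma_h=\lim_b-b^{-2}\log u(b,h)$ exists. It increases with $h$ to a finite limit $\gamma$. We claim that for every $\eta>0$ there are $b,h$ with
$$v(b,h)\ge e^{-(\gamma+\eta)b^2}.\tag{8}$$

Fix a small $\delta$, put $h=\delta b$ and let $b\to\infty$. Lemma 1, applied to an array of boxes with gaps $b^{1/4}$, gives $u(b,h)\ge e^{-\gamma b^2-o(b^2)}$.

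Choose $h_0$ with $\gamma-\gamma_{h_0}<\delta^3$, and use (2) with $b$ in place of $w$. Consider the event that the box is colourable and has $\delta^3b^2$ heavy blocks at distance at least $h/2$ from the stripes. Its probability is at most
$$8\,u(b,h_0)\,e^{-2\delta^3b^2}=o(u(b,h)).$$

Otherwise, apply Lemma 2 with $\Xi$ the two central layers. On each side of the stripes there is a plane with at most $C\delta^2b$ disagreeing edges. Pin both planes, and close the $O(\delta b^2)$ edges at the lateral boundary. If the two majority colours differ, reflect the stripes and flip one half of the box. After a global flip if needed, extend by $+$ beyond the planes. This gives $v(b,h)\ge e^{-(\gamma+C\delta)b^2}$, which is (8).

Now tile the four faces of the wire with the boxes of (8), and close the remaining $O(w+\ell)$ striped edges. This gives
$$Z(\ell)\ge\exp\big[-4(\gamma+\eta)w\ell-C_\eta(w+\ell)\big].$$

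Conversely, let $A_I$ be the event that the part of $\Lambda(I)$ within $g$ of the surface has an admissible colouring. Place on the faces boxes of size $\sqrt w\times\sqrt w\times2h$, with gaps $g$, where $\gamma_h>\gamma-\eta/2$. There is room for $4|I|(1-o(1))-C\sqrt w$ of them. Removing them one at a time with Lemma 1 gives a factor at most $e^{-(\gamma-\eta)w}$ for each.

Comparing the two bounds, and renaming $\eta$, we obtain for large $w$
$$\phi(A_I\cap E)\le e^{\eta w(|I|+w)}\,Z(|I|)\,\phi(E).\tag{9}$$
This holds for every $I$ and every local event $E$ supported at distance at least $2g$ from the surface over $I$.

### B.2 The walls stay close to the wire

Apply Lemma 2 in $\Lambda=\Lambda([0,\ell])$, with $\Xi$ the set of ends of the striped edges. We show that, given that $\Lambda$ is colourable, $\Gamma$ stays within $W/4$ of the axis with probability $1-o(1)$.

**Choice of a cut.** Suppose that a given block at distance $W/4$ from the axis belongs to $\Gamma$. Let $V_\rho$ be the part of $\Lambda$ within distance $\rho$ of that block. The *cut* is the boundary between $V_\rho$ and the rest of $\Lambda$.

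Let $n(\rho)$ count the blocks of $\Gamma$ in $V_\rho$, and let $k(\rho)$ count those within $3K$ of the cut. Put $\ell_*=\min(\ell,W)$ and fix a small $\delta$. Increase $\rho$ from $W/20$ in steps of $4K$ until
$$k\le\delta\ell_*\qquad\text{and}\qquad k^2\le\delta n .$$
This happens at the latest when $V_\rho=\Lambda$. Since $\Gamma$ is connected and contains $\Gamma_0$, we have $n\ge c\rho$.

Each unsuccessful step increases $n$ by at least $\min(\delta\ell_*,\sqrt{\delta n})$. If the process reaches $\rho=W/10$, then $n\ge c_\delta\ell_*^2$, and every later unsuccessful step adds at least $c_\delta\ell_*$.

If the final $V_\rho$ meets $\Gamma_0$, then $\rho\ge W/5$. Hence $n\ge c_\delta\ell_*\rho\gg w\min(\rho,\ell)$. In every case, at most $\delta n$ blocks of $\Gamma_0$ lie in $V_\rho$.

**Cost of the exterior.** Fix $\rho$, $n$, the $k$ blocks and the colouring on the cut. For given $\rho$ and $n$ there are at most $W^{C\sqrt n}$ choices. Let $E$ be the event that the exterior of $V_\rho$ has an admissible colouring with these values on the cut.

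The faces of the cut are rectangles with sides at least $c\ell_*$. Since $k\le\delta\ell_*$, each connected piece of the cut has a majority colour, with at most $Ck^2$ exceptions. The cut is either connected or made of two horizontal faces. In the latter case the exterior has two separate parts, and we flip one of them if necessary.

Close the edges at the exceptional sites and the negative edges of $V_\rho$, and fill $V_\rho$ with the majority colour. This colours $\Lambda$ admissibly, so FKG gives $\phi(E)\le e^{C\delta n}H(\ell)$.

**Gain from the interior.** Each component of $\Gamma\cap V_\rho$ meets $\Gamma_0$ or one of the $k$ blocks. All but $2\delta n$ of its $n$ blocks are bad and farther than $2K$ from the support of $E$. By (1), this has probability at most $e^{-10n}$ given $E$.

Summing over all the choices gives $e^{-cW}H(\ell)$. There are at most $C\ell W$ starting blocks, and $\log L=O(w^2)\ll W$. This proves the claim.

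### B.3 Pinning the two ends

On the event of B.2, we may take the colouring to be $+$ far from the axis. Define clean planes as in Section 4.2, and let $z_1\le z_2$ be the first and last clean heights.

Pin these two planes, closing also the edges at their sites within $2\varepsilon w$ of the surface. This bounds the probability of the middle piece by $e^{C\varepsilon w^2}Z(z_2-z_1)$.

All planes below $z_1$ are unclean. Hence there are at least $c\varepsilon wz_1-C\varepsilon w^2$ heavy far blocks below height $z_1-\varepsilon w$. The same holds above $z_2$. In addition, the events $A_I$ occur on $[0,z_1-2g]$ and on $[z_2+2g,\ell]$.

Put $\ell'=z_1+\ell-z_2$. By (9), Lemma 1, (2) and (3), the pair $(z_1,z_2)$ contributes at most
$$e^{C\varepsilon w^2+\eta w(\ell'+2w)-c\varepsilon w\ell'}\,Z(z_1)\,Z(z_2-z_1)\,Z(\ell-z_2).$$
If there is no clean plane, the same bound holds with $\ell'=\ell$ and a single factor $Z(\ell)$.

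Take $\eta=c\varepsilon/2$, use (3) and sum over $z_1,z_2$. We get $H(\ell)\le e^{C\varepsilon w^2}Z(\ell)$ for large $w$. Since $\varepsilon$ is arbitrary, (7) follows.

### B.4 Proof of Lemma 4

(a) Lemma 1 gives $Z(\ell+\ell')\le H(\ell+\ell')\le8H(\ell)H(\ell'-g)$, with the last factor omitted if $\ell'\le g$. Now apply (7) and (3).

(b) Over each marked interval, intersected with $[0,L]$, retain from $U$ only the event $A_I$. Over each remaining interval of $[0,L]$, shortened by $2g$ at both ends, retain the event that $\Lambda(I)$ is colourable.

Remove the events $A_I$ with (9). Since $|I|=O(w)$ and $\eta$ is arbitrary, each contributes $e^{o(w^2)}Z(|I|)$. Separate the remaining events with Lemma 1, and bound the unmarked pieces with (7). By (3), the product of all the factors $Z$ is at most $e^{o(w^2)}Z(L)$. ∎
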